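\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bs}{\,\sharp\,}

\begin{document}

\title[BLASCHKE ADDITION WITHOUT SYMMETRY]{A CHARACTERIZATION OF BLASCHKE ADDITION WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaschke addition is characterized as an operation between arbitrary convex bodies in $\R^n$, $n\ge 2$. This removes the assumptions of origin symmetry and $n\ge 3$ from a theorem of Gardner, Parapatits, and Schuster. When $n\ge 3$, covariance under the discrete group $SL(n,\Z)$ suffices, as a consequence of a classification that assumes neither covariance nor continuity. Examples show that the plane is a true exception to this refinement.
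\end{abstract}

\maketitle

\section{Introduction}

Minkowski's existence theorem makes it possible to add two convex bodies $K$ and $L$ by adding their surface area measures. The resulting body $K\bs L$ is their Blaschke sum, defined in this generality by Fenchel and Jessen \cite{FJ}. Since brightness functions add under this operation, it is a basic tool in the study of projections. Accounts of its history and uses are given in \cite{Gar} and \cite{GPS}, and Chasioti and Hoehner \cite{CH} have recently introduced a version for log-concave functions.

The systematic study of which properties single out the classical operations of convex geometry was begun by Gardner, Hug, and Weil \cite{GHW}, who characterized Minkowski and $L_p$ addition; see also \cite{BS} and \cite{MR}. Blaschke addition was treated by Gardner, Parapatits, and Schuster \cite{GPS}. They measure the distance between convex bodies by the L\'evy-Prokhorov distance $\delta_{LP}$ between their surface area measures. Their main result, \cite[Theorem~A]{GPS}, is that for $n\ge 3$, the only uniformly continuous and $GL(n)$ covariant operations between $o$-symmetric (i.e., origin-symmetric) convex bodies in $\R^n$ are those of the form $aK\bs bL$. To our knowledge, this is the strongest result of its kind to date. Both of its restrictions are inherent in the proof, which passes to projection bodies and then applies Hlawka's inequality. Projection bodies do not distinguish $K$ from $-K$, and Hlawka's inequality holds for every norm in the plane.

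We remove both restrictions and also weaken the remaining hypotheses. Convex bodies are positioned with their centroids at the origin, and terms with coefficient zero are omitted from Blaschke sums.

\smallskip

{\bf Theorem A}. {\em Let $n\ge 2$. The operations between arbitrary convex bodies in $\R^n$ that are $GL(n)$ covariant and uniformly continuous in $\delta_{LP}$ are precisely those of the form
$$K*L=aK\bs b(-K)\bs cL\bs d(-L),$$
where $a,b,c,d\ge 0$ are not all zero. If $n\ge 3$, this remains true when $GL(n)$ is replaced by $SL(n)$ or even by $SL(n,\Z)$, or, alternatively, when uniform continuity is only required on sets of bodies of bounded surface area.}

\smallskip

Theorem~\ref{main} gives a slightly stronger statement, for any number of arguments. Adding the limit identity property of \cite{GPS} leaves only Blaschke addition (Corollary~\ref{corB}). For $o$-symmetric bodies, $SL(n,\Z)$ covariance suffices for all $n\ge 2$ (Corollary~\ref{corS}).

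To see the part of a body that its projection body misses, we use the Blaschke sections of Goodey, Kiderlen, and Weil \cite{GKW}. The Blaschke section of $K$ by a plane $E$ is the Blaschke integral of the sections of $K$ parallel to $E$. For a line $E$, it records the brightness of $K$ in the direction of $E$. We call an operation {\em sectional} if for each proper subspace $E$ of dimension one or two, the Blaschke section of $K*L$ by $E$ is determined by those of $K$ and $L$. The rule that determines it is arbitrary and may vary with $E$.

\smallskip

{\bf Theorem B}. {\em Let $n\ge 3$. An operation between convex bodies in $\R^n$ is sectional if and only if there are $a,b,c,d\ge 0$ and a fixed nonnegative measure $\tau$ such that for all $K$ and $L$,}
$$S(K*L,\cdot)=aS(K,\cdot)+bS(-K,\cdot)+cS(L,\cdot)+dS(-L,\cdot)+\tau.$$

\smallskip

This is Theorem~\ref{thmsec}. No covariance, continuity, or measurability is assumed, and this is what allows a group as small as $SL(n,\Z)$ in Theorem~A. The result is reminiscent of McConway's theorem \cite{McC} on linear pooling of probability measures. The measures $S(K,\cdot)$ and $S(-K,\cdot)$ also occur in the classification by Haberl and Parapatits \cite{HP}, where the maps considered are assumed to be valuations.

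Two ideas are taken from earlier work. That of letting linear maps degenerate to projections comes from \cite[Lemma~4.1]{GHW}, and that of treating even parts of surface area measures through a theorem on zonoids comes from \cite{GPS}. Theorem~B is false in the plane, where we argue differently, using the fact that a small rotation moves a measure only slightly in the L\'evy-Prokhorov metric, however large its mass.

Sections~\ref{prelim} and~\ref{LP} collect notation and estimates. Section~\ref{props} shows that the operations in Theorem~A are sectional. The theorem on zonoids is proved in Section~\ref{zon} and Theorem~B in Section~\ref{sect}. Section~\ref{Bla} contains the planar case and the proof of Theorem~A. It ends with examples showing that neither weakening in Theorem~A is possible when $n=2$, and that the two cannot be combined in any dimension. As in \cite{GPS}, results that are known or routine are called propositions.

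\section{Definitions and preliminaries}\label{prelim}

Throughout, $n\ge 2$ and $m\ge 1$. We write $o$ for the origin, $S^{n-1}$ for the unit sphere, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. Lines and planes are linear subspaces, and $P_E$ is the orthogonal projection onto a subspace $E$. The support function of a compact convex set $K$ is $h_K$. Our general reference is \cite{Sch}.

Let $\cM$ be the space of finite signed Borel measures on $S^{n-1}$, with total variation norm $\|\cdot\|$, and let $\cM_+$ be the cone of nonnegative measures. The reflection of $\mu\in\cM$ in the origin is $\check\mu$, and $\mu^e=(\mu+\check\mu)/2$ is its {\em even part}. We call $\mu$ {\em centered} if $\int u\,d\mu(u)=o$. Let $\cC$ be the set of centered measures in $\cM_+$ that are not concentrated on a great subsphere.

By Minkowski's existence theorem and the accompanying uniqueness theorem \cite[Sections~8.1 and~8.2]{Sch}, the map taking $K$ to its surface area measure $S(K,\cdot)$ is a bijection onto $\cC$ from the class $\cK^n_c$ of convex bodies (with nonempty interior) whose centroid is $o$. The Blaschke sum $K\bs L\in\cK^n_c$ corresponds to $S(K,\cdot)+S(L,\cdot)$. Also, $S(aK,\cdot)=a^{n-1}S(K,\cdot)$ for $a>0$, and $S(-K,\cdot)$ is the reflection of $S(K,\cdot)$.

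Functions on $S^{n-1}$ are always extended to $\R^n$ so as to be positively homogeneous of degree $1$. For $x\in\R^n$, let $[x]$ be the measure with $\int f\,d[x]=f(x)$. Thus $[x]$ is the point mass of size $|x|$ at $x/|x|$, and $[o]=0$. For a linear map $A:\R^n\to\R^n$, possibly singular, and $\mu\in\cM$, define $A\mu\in\cM$ by
$$\int f\,d(A\mu)=\int f(Au)\,d\mu(u),\qquad f\in C(S^{n-1}).$$
Then $A[x]=[Ax]$, $(AB)\mu=A(B\mu)$, and $(tA)\mu=t(A\mu)$ for $t\ge 0$. The map $\mu\mapsto A\mu$ is linear and preserves $\cM_+$, and on $\cM_+$ it is jointly continuous in $A$ and $\mu$ for weak convergence. For $\phi\in GL(n)$, we have
\begin{equation}\label{trans}
S(\phi K,\cdot)=\left(|\det\phi|\phi^{-t}\right)S(K,\cdot).
\end{equation}
Indeed, by the transformation rule for mixed volumes, both sides assign the same integral to every support function, and differences of support functions are dense in $C(S^{n-1})$.

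For $\mu\in\cM_+$, let
$$h_\mu(x)=\frac12\int|x\cdot u|\,d\mu(u),\qquad x\in\R^n.$$
These are exactly the support functions of $o$-symmetric zonoids, and $h_\mu=h_\nu$ if and only if $\mu^e=\nu^e$; see \cite[Section~3.5]{Sch}. The class $\cZ^n_s$ of $o$-symmetric zonoids is closed under limits. Its full-dimensional members, which include the $o$-symmetric ellipsoids and parallelotopes, form the class $\cZ^n_{os}$. Note that $h_{A\mu}(x)=h_\mu(A^tx)$. We denote by $\sigma$ the uniform measure with $h_\sigma(x)=|x|$.

We refer to $P_ES(K,\cdot)$ as the {\em Blaschke section} of $K$ by $E$. Its geometric description in the introduction will not be needed. If $\mu\in\cM_+$ is centered and $u\in S^{n-1}$, then
\begin{equation}\label{line}
P_{\R u}\mu=h_\mu(u)\left([u]+[-u]\right).
\end{equation}
Blaschke sections by planes determine a body (compare \cite{GKW}), by the following form of the Cram\'er-Wold theorem.

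\begin{prp}\label{CW}
If $\mu\in\cM$ and $P_E\mu=0$ for every plane $E$, then $\mu=0$.
\end{prp}

\begin{proof}
Fix $x\in S^{n-1}$. For $y\in\R^n$, let $f(u)=(x\cdot u)\exp\left(i(y\cdot u)/(x\cdot u)\right)$ if $x\cdot u>0$, and $f(u)=0$ otherwise. Then $f$ is continuous and $f=f\circ P_E$ for a plane $E$ containing $x$ and $y$, so $\int f\,d\mu=0$. As a function of $y$, this integral is the Fourier transform of the image of $(x\cdot u)\,d\mu(u)$ under the injective map $u\mapsto u/(x\cdot u)$ on the hemisphere $\{u:x\cdot u>0\}$. Hence $\mu$ vanishes on every open hemisphere.
\end{proof}

\section{The L\'evy-Prokhorov metric}\label{LP}

For $U\subset S^{n-1}$, let $U^\ee$ be the set of points of $S^{n-1}$ at Euclidean distance less than $\ee$ from $U$. For $\mu,\nu\in\cM_+$, the {\em L\'evy-Prokhorov distance} $d_{LP}(\mu,\nu)$ is the infimum of those $\ee>0$ for which
$$\mu(U)\le\nu(U^\ee)+\ee\quad\text{and}\quad\nu(U)\le\mu(U^\ee)+\ee$$
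for all Borel sets $U$. It metrizes weak convergence. Following \cite{GPS}, we put $\delta_{LP}(K,L)=d_{LP}(S(K,\cdot),S(L,\cdot))$. The definition gives
\begin{equation}\label{basic}
\begin{gathered}
\big|\|\mu\|-\|\nu\|\big|\le d_{LP}(\mu,\nu),\qquad d_{LP}(t\mu,t\nu)\le\max\{1,t\}\,d_{LP}(\mu,\nu),\\
d_{LP}(\mu+\mu',\nu+\nu')\le d_{LP}(\mu,\nu)+d_{LP}(\mu',\nu').
\end{gathered}
\end{equation}

We also use the norm $\|\mu\|_*=\sup\int f\,d\mu$ on $\cM$, where the supremum is over all positively homogeneous $1$-Lipschitz functions $f$ on $\R^n$. For linear maps $A$ and $B$,
\begin{equation}\label{AB}
\|A\mu-B\mu\|_*\le\int|Au-Bu|\,d|\mu|(u).
\end{equation}

\begin{prp}\label{comp}
If $\mu,\nu\in\cM_+$, $0<\ee\le 1$, and $\|\mu-\nu\|_*\le\ee^2/3$, then $d_{LP}(\mu,\nu)\le\ee$.
\end{prp}

\begin{proof}
For a nonempty Borel set $U$, let $f(u)=\max\{0,1-\mathrm{dist}(u,U)/\ee\}$ on $S^{n-1}$. Its homogeneous extension has Lipschitz constant at most $1+2/\ee\le3/\ee$. Therefore $\mu(U)\le\int f\,d\mu\le\int f\,d\nu+\ee\le\nu(U^\ee)+\ee$, and the same holds with $\mu$ and $\nu$ interchanged.
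\end{proof}

Let $r_t$ be the rotation by the angle $t$ in the plane spanned by $e_1$ and $e_2$, and let
$$R_t\mu=\int_{O(n)}(\vartheta r_t\vartheta^{-1})\mu\,d\vartheta,$$
where $d\vartheta$ is the Haar probability measure. Then $R_t$ preserves mass, maps $\cC$ into $\cC$, and commutes with $O(n)$. When $n=2$, $R_t\mu=(r_t\mu+r_{-t}\mu)/2$. Since $|r_su-r_tu|\le|s-t|$ on $S^{n-1}$, we have
\begin{equation}\label{rot}
d_{LP}(r_t\mu,\mu)\le|t|\quad\text{and}\quad d_{LP}(R_s\mu,R_t\nu)\le|s-t|+d_{LP}(\mu,\nu),
\end{equation}
for all $\mu,\nu\in\cM_+$. Neither these bounds nor Proposition~\ref{comp} depend on the masses of the measures.

\section{Properties of operations}\label{props}

We identify an operation $(\cK^n_c)^m\to\cK^n_c$ with the corresponding map $T:\cC^m\to\cC$. Linear maps, scalars, and $R_t$ act on $\mu=(\mu_1,\dots,\mu_m)$ componentwise, and $\cC^m$ carries the metric $\max_jd_{LP}(\mu_j,\nu_j)$. A subset of $\cC^m$ is bounded exactly when the masses, that is, the surface areas, are bounded. Besides uniform continuity, we consider the following properties.

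\medskip

1. ($\Gamma$ covariance) $T(A\mu)=AT\mu$ for all $A$ in the group $\Gamma$.

2. (Homogeneity) $T(t\mu)=tT\mu$ for all $t>0$.

3. (Limit identity, for $m=2$) $T(\nu,s\sigma)\to\nu$ and $T(s\sigma,\nu)\to\nu$ as $s\to0+$, for all $\nu\in\cC$.

4. (Sectional) If $E\ne\R^n$ is a line or a plane and $P_E\mu=P_E\nu$, then $P_ET\mu=P_ET\nu$.

\medskip

The map $\phi\mapsto|\det\phi|\phi^{-t}$ is a bijection of each of the groups $GL(n)$, $SL(n)$, $SL(n,\Z)$, and $O(n)$ onto itself. By (\ref{trans}), Property~1 for these groups is therefore the usual condition $\phi(K*L)=\phi K*\phi L$. Clearly $GL(n)$ covariance implies homogeneity. Property~4 also makes sense for maps from $\cC^m$ to $\cM$.

If $T:\cC^m\to\cC$ is sectional, then (\ref{line}) shows that
\begin{equation}\label{G}
h_{T\mu}(x)=G\left(x,h_{\mu_1}(x),\dots,h_{\mu_m}(x)\right),\qquad x\ne o,
\end{equation}
for a function $G$ on $\Omega=(\R^n\setminus\{o\})\times(0,\infty)^m$. Explicitly, $G(x,s)=h_{T\nu}(x)$, where $\nu_j=s_j\sigma/|x|$. Hence $G(tx,ts)=tG(x,s)$ for $t>0$, and $G$ is continuous if $T$ is.

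We call $T$ a {\em Blaschke combination} if
\begin{equation}\label{comb}
T\mu=\sum_{j=1}^m(a_j\mu_j+b_j\check\mu_j),
\end{equation}
for constants $a_j,b_j\ge0$, not all zero. The next statement follows from (\ref{basic}) and the linearity of $\mu\mapsto A\mu$; compare \cite[Proposition~4.1 and Lemma~6.1]{GPS}.

\begin{prp}\label{easy}
Blaschke combinations are uniformly continuous, $GL(n)$ covariant, and sectional.
\end{prp}

\begin{lem}\label{rec}
Let $T:\cC^m\to\cC$ be $SL(n,\Z)$ covariant. If $T$ is either uniformly continuous, or homogeneous and uniformly continuous on bounded sets, then $T$ is sectional.
\end{lem}

\begin{proof}
Let $E$ be a subspace of dimension $k$, $0<k<n$, let $P=P_E$, and put
$$A_t=tP+t^{-k/(n-k)}(I-P)\in SL(n).$$
The space $SL(n)/SL(n,\Z)$ has a finite measure invariant under left translations; see, for example, \cite[Chapter~7]{Mor}. Apply the Poincar\'e recurrence theorem to translation by $A_2$. For almost every $g\in SL(n)$, it yields $t_i\to\infty$ and $\gamma_i\in SL(n,\Z)$ such that $A_{t_i}g\gamma_i^{-1}\to g$. Fix such a $g$. Then $\gamma_i=C_iA_{t_i}g$, where $C_i\to g^{-1}$, and so
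\begin{equation}\label{gam}
\gamma_i-t_iC_iPg\to0\quad\text{and}\quad t_i^{-1}\gamma_i\to g^{-1}Pg.
\end{equation}

Suppose that $\mu,\nu\in\cC^m$ and $Pg\mu=Pg\nu$. By (\ref{AB}) and (\ref{gam}), we have $\|\gamma_i\mu_j-\gamma_i\nu_j\|_*\to0$ for each $j$. We claim that
\begin{equation}\label{lim}
d_{LP}\left(t_i^{-1}\gamma_iT\mu,\,t_i^{-1}\gamma_iT\nu\right)\to0.
\end{equation}
If $T$ is uniformly continuous, Proposition~\ref{comp} and covariance give $d_{LP}(\gamma_iT\mu,\gamma_iT\nu)\to0$, and (\ref{lim}) follows from (\ref{basic}). In the other case, we obtain (\ref{lim}) by applying Proposition~\ref{comp} to the bounded sequences $t_i^{-1}\gamma_i\mu$ and $t_i^{-1}\gamma_i\nu$. From (\ref{gam}) and (\ref{lim}) we conclude that $PgT\mu=PgT\nu$.

Now suppose instead that $P\mu=P\nu$. Applying what was just proved to $g^{-1}\mu$ and $g^{-1}\nu$, we get $PgT(g^{-1}\mu)=PgT(g^{-1}\nu)$ for almost every $g$. Since $T$ is continuous, letting $g\to I$ gives $PT\mu=PT\nu$.
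\end{proof}

\section{A characterization of Minkowski combinations of zonoids}\label{zon}

The case of the following theorem in which $m=2$ and $G(x,s)=h_M(s)$, for a $1$-unconditional compact convex set $M$, is essentially \cite[Theorem~5.1]{GPS}. Here $G$ is arbitrary.

\begin{thm}\label{thmzon}
Let $n\ge3$ and let $G:\Omega\to\R$. Suppose that for all $Z_1,\dots,Z_m\in\cZ^n_{os}$, the function $G(x,h_{Z_1}(x),\dots,h_{Z_m}(x))$, $x\ne o$, is the support function of a set in $\cZ^n_s$. Then there are $\alpha_1,\dots,\alpha_m\ge0$ and $Z\in\cZ^n_s$ such that
$$G(x,s)=h_Z(x)+\alpha_1s_1+\dots+\alpha_ms_m.$$
\end{thm}

\begin{proof}
Taking the $Z_j$ to be balls shows that $G\ge0$ and $G(tx,ts)=tG(x,s)$ for $t>0$.

We first show that $G$ is locally Lipschitz. Let $(x,s),(y,s')\in\Omega$, with $x$ and $y$ linearly independent. Extend $x,y$ to a basis of $\R^n$, with dual basis $w_1,\dots,w_n$, and define parallelotopes $Z_j$ by
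$$h_{Z_j}(z)=s_j|w_1\cdot z|+s_j'|w_2\cdot z|+\sum_{k\ge3}|w_k\cdot z|.$$
On the segment from $x$ to $y$, $h_{Z_j}$ is affine with end values $s_j$ and $s_j'$. Since support functions are convex, $G$ is convex on the segment from $(x,s)$ to $(y,s')$. Given $(x_0,s_0)\in\Omega$, choose a basis of $\R^n\times\R^m$ consisting of vectors whose components in $\R^n$ are not multiples of $x_0$. In these coordinates, $G$ is convex in each variable separately near $(x_0,s_0)$. A real-valued separately convex function on an open box is locally Lipschitz \cite[Chapter~2]{Dac}, so $G$ is locally Lipschitz. By Rademacher's theorem and homogeneity, $G$ is differentiable at almost every point of $\Omega_1=S^{n-1}\times(0,\infty)^m$.

We claim that $D=\partial G/\partial s_1$ is constant almost everywhere. For an $m$-tuple $Q$ of positive definite symmetric matrices, let
$$g_Q(x)=\left(\sqrt{x\cdot Q_1x},\dots,\sqrt{x\cdot Q_mx}\right),$$
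a tuple of support functions of ellipsoids. Let $v\in S^{n-1}$ and add the segment with endpoints $\pm v$ to the first ellipsoid. By hypothesis, there is an even $\rho\in\cM_+$, depending on $v$ and $Q$, such that
$$h_\rho(x)=G\left(x,\,g_Q(x)+(|x\cdot v|,0,\dots,0)\right).$$
Let $x\in S^{n-1}\cap v^\perp$ be such that $G$ is differentiable at $(x,g_Q(x))$. The chain rule and dominated convergence give
\begin{align*}
D(x,g_Q(x))&=\lim_{t\to0+}\frac{h_\rho(x+tv)+h_\rho(x-tv)-2h_\rho(x)}{2t}\\
&=\frac12\int_{S^{n-1}\cap x^\perp}|v\cdot u|\,d\rho(u).
\end{align*}
For each unit vector $u\ne\pm v$, the points of $S^{n-1}\cap v^\perp$ orthogonal to $u$ form a null subset of that sphere. By Fubini's theorem, the last expression therefore equals $\rho(\{v\})$ for almost all $x\in S^{n-1}\cap v^\perp$.

Now choose $v$ uniformly at random, and then $x$ and $y$ independently and uniformly in $S^{n-1}\cap v^\perp$. Choose $Q$ independently of these, with an everywhere positive density. The law of $(x,y)$ is $O(n)$ invariant, and since $n\ge3$, the angle between $x$ and $y$ has a positive density on $(0,\pi)$. So this law has the same null sets as the product measure on $S^{n-1}\times S^{n-1}$. For linearly independent $x$ and $y$, the linear map $Q\mapsto(x\cdot Q_jx,\,y\cdot Q_jy)_j$ takes the open cone of positive definite tuples onto $(0,\infty)^{2m}$. It follows that the law of the pair
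$$\big((x,g_Q(x)),\,(y,g_Q(y))\big)$$
has the same null sets as the product measure on $\Omega_1\times\Omega_1$. Almost surely, then, $G$ is differentiable at both points, and by the previous paragraph $D$ has the same value at both. Hence $D$ is constant almost everywhere on $\Omega_1$, and by homogeneity on $\Omega$.

In the same way, each $\partial G/\partial s_j$ equals a constant $\alpha_j$ almost everywhere. As $G$ is locally Lipschitz, $G(x,s)=G_0(x)+\sum_j\alpha_js_j$, and $G\ge0$ forces $\alpha_j\ge0$. Finally, $G_0(x)=\lim_{t\to0+}G(x,t|x|,\dots,t|x|)$, so $G_0=h_Z$ for some $Z\in\cZ^n_s$.
\end{proof}

\section{A characterization of sectional operations}\label{sect}

It is convenient to parametrize measures by functions. Let $L^1_0$ be the space of integrable functions on $[0,1]$ with integral zero. For $Y\in(L^1_0)^n$, define $[Y]\in\cM_+$ by
$$\int f\,d[Y]=\int_0^1f(Y(\omega))\,d\omega.$$
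Then $[Y]$ is centered and has mass $\|Y\|_1=\int_0^1|Y(\omega)|\,d\omega$. Moreover, $A[Y]=[AY]$ and $\|[Y]-[Y']\|_*\le\|Y-Y'\|_1$. We have $[Y]\in\cC$ if and only if the $n$ coordinates of $Y$ are linearly independent in $L^1_0$. Every $\nu\in\cC$ arises in this way, from a $Y$ such that $Y/\|\nu\|$ has distribution $\nu/\|\nu\|$.

For an $m$-tuple $X=(X_1,\dots,X_m)$ of such functions, let $[X]=([X_1],\dots,[X_m])$. The norm $\|\cdot\|_1$ of an $m$-tuple of functions is the sum of the norms of its members.

The next lemma says that for sectional maps, a bound on growth implies continuity.

\begin{lem}\label{auto}
Let $n\ge3$ and let $\Phi:\cC^m\to\cM$ be sectional. Suppose that $\|\Phi\mu\|\le c_0+c_1\sum_j\|\mu_j\|$ for all $\mu\in\cC^m$. Then for each plane $E$,
$$\|P_E\Phi[X]-P_E\Phi[X']\|_*\le2c_1\|X-X'\|_1$$
whenever $[X],[X']\in\cC^m$. In particular, if $c_1=0$, then $\Phi$ is constant.
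\end{lem}

\begin{proof}
Choose orthonormal coordinates so that $E$ is spanned by $e_1$ and $e_2$, and write $X=(\xi^1,\dots,\xi^n)$, where $\xi^k\in(L^1_0)^m$ lists the $k$th coordinates of $X_1,\dots,X_m$. Call several elements of $(L^1_0)^m$ {\em free} if for each $j$, their $j$th components are linearly independent. Thus $[X]\in\cC^m$ if and only if $\xi^1,\dots,\xi^n$ are free.

For $\ee\ge0$, let $B_\ee u=u_1e_1+(u_2+\ee u_3)e_2$. This map has the same kernel as the orthogonal projection onto the plane spanned by $e_1$ and $e_2+\ee e_3$, so each of the two maps factors through the other. Since $\Phi$ is sectional, there is a function $F_\ee$, defined on free pairs, such that
$$B_\ee\Phi[X]=F_\ee(\xi^1,\xi^2+\ee\xi^3).$$
Note that $B_0=P_E$.

Let $\xi,\eta,\zeta$ be free. Take $X=(\xi,\eta,(\zeta-\eta)/\ee,\xi^4,\dots,\xi^n)$, where $\xi^4,\dots,\xi^n$ are chosen, independently of $\ee>0$, so that $[X]\in\cC^m$. By (\ref{AB}),
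\begin{equation}\label{tilt}
\|F_0(\xi,\eta)-F_\ee(\xi,\zeta)\|_*\le\ee\|\Phi[X]\|\le c_1\|\zeta-\eta\|_1+O(\ee).
\end{equation}
Suppose that $(\xi,\eta)$ and $(\xi,\eta')$ are free pairs. Since $L^1_0$ is infinite dimensional, there is a $\zeta$ arbitrarily close to $\eta$ such that both $\xi,\eta,\zeta$ and $\xi,\eta',\zeta$ are free. Apply (\ref{tilt}) to each triple, use the triangle inequality, and let $\ee\to0$ and then $\zeta\to\eta$. This yields
$$\|F_0(\xi,\eta)-F_0(\xi,\eta')\|_*\le c_1\|\eta-\eta'\|_1.$$
By symmetry, the same estimate holds in the first variable.

Any two free pairs $(\xi,\eta)$ and $(\xi',\eta')$ can be joined through free pairs $(\xi,\zeta)$ and $(\xi',\zeta)$, with $\zeta$ arbitrarily close to $\eta$. Therefore
$$\|F_0(\xi,\eta)-F_0(\xi',\eta')\|_*\le c_1\left(\|\xi-\xi'\|_1+\|\eta-\eta'\|_1\right),$$
which gives the required estimate. The last assertion follows from Proposition~\ref{CW}.
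\end{proof}

\begin{thm}\label{thmsec}
If $n\ge3$, then $T:\cC^m\to\cC$ is sectional if and only if there are $a_j,b_j\ge0$ and a centered $\tau\in\cM_+$ such that for all $\mu\in\cC^m$,
\begin{equation}\label{affine}
T\mu=\sum_{j=1}^m(a_j\mu_j+b_j\check\mu_j)+\tau.
\end{equation}
\end{thm}

\begin{proof}
Maps of the form (\ref{affine}) are clearly sectional. Suppose that $T$ is sectional. By (\ref{G}) and Theorem~\ref{thmzon}, there are $\alpha_j\ge0$ and an even $\tau_0\in\cM_+$ such that
\begin{equation}\label{even}
(T\mu)^e=\sum_j\alpha_j\mu_j^e+\tau_0.
\end{equation}
In particular, $\|T\mu\|=\sum_j\alpha_j\|\mu_j\|+\|\tau_0\|$, so Lemma~\ref{auto} applies to $T$.

We begin with polytopes. For $N\ge n+1$, let $V_N$ be the vector space of arrays $x=(x_{ji})$ of vectors in $\R^n$, $1\le j\le m$, $1\le i\le N$, such that $\sum_ix_{ji}=o$ for each $j$. Let $\mu^x_j=\sum_i[x_{ji}]$. Call $x$ {\em generic} if $\mu^x\in\cC^m$ and, for each coordinate plane $E$, the $mN$ vectors $P_Ex_{ji}$ span distinct lines, none of which contains an atom of $P_E\tau_0$. The remaining arrays lie in a countable union of proper algebraic subsets of $V_N$, so almost every array is generic.

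If $x$ is generic, then $\tau_0$ has no atom on the line spanned by any $x_{ji}$. Since $T\mu^x\ge0$, (\ref{even}) gives a unique decomposition
\begin{equation}\label{dec}
T\mu^x=\sum_{j,i}\Big(p_{ji}(x)[x_{ji}]+(\alpha_j-p_{ji}(x))[-x_{ji}]\Big)+\tau_x,
\end{equation}
where $0\le p_{ji}(x)\le\alpha_j$, $\tau_x\in\cM_+$, and $\tau_x^e=\tau_0$. As $\tau_x\le2\tau_0$, for each coordinate plane $E$ the mass of $P_ET\mu^x$ at $P_Ex_{ji}/|P_Ex_{ji}|$ is exactly $p_{ji}(x)|P_Ex_{ji}|$.

Suppose that $x$ and $x'$ are generic and that their vectors differ only in the $k$th coordinate. Since $n\ge3$, there is a coordinate plane $E$ orthogonal to $e_k$. Then $P_Ex_{ji}=P_Ex'_{ji}$ for all $j$ and $i$, so $P_ET\mu^x=P_ET\mu^{x'}$ and hence $p_{ji}(x)=p_{ji}(x')$.

Splitting vectors into their coordinates expresses $V_N$ as a product of $n$ vector spaces. For almost every pair $(x,x')$, all the arrays met in changing $x$ to $x'$ one coordinate at a time are therefore generic, and so $p_{ji}(x)=p_{ji}(x')$. By Fubini's theorem, each $p_{ji}$ is constant almost everywhere. Permuting $x_{j1},\dots,x_{jN}$ preserves both $\mu^x$ and Lebesgue measure on $V_N$, so this constant does not depend on $i$. We denote it by $a_j^N$. Thus for almost all $x\in V_N$, (\ref{dec}) becomes
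\begin{equation}\label{decN}
T\mu^x=\sum_j\Big(a_j^N\mu_j^x+(\alpha_j-a_j^N)\check\mu_j^x\Big)+\tau_x.
\end{equation}

Restrict $N$ to a subsequence along which $a_j^N\to a_j\in[0,\alpha_j]$ for each $j$. Put $b_j=\alpha_j-a_j$ and
$$\Phi\mu=T\mu-\sum_j(a_j\mu_j+b_j\check\mu_j).$$
Let $\mu=[X]\in\cC^m$ be arbitrary. The integrals of the $X_j$ over the intervals $((i-1)/N,i/N)$ form an array in $V_N$. By perturbing it slightly, we obtain a generic array $x^N$ satisfying (\ref{decN}) such that the step functions $X^N_j$ with values $Nx^N_{ji}$ on these intervals converge to $X_j$ in $L^1$. Then $\mu^{x^N}=[X^N]\to\mu$ weakly.

The measures $T[X^N]$ have bounded mass. By Lemma~\ref{auto}, each of their weak cluster points has the same image as $T\mu$ under $P_E$, for every plane $E$. Proposition~\ref{CW} now shows that $T[X^N]\to T\mu$ weakly. By (\ref{decN}), $\Phi\mu$ is the weak limit of the measures $\tau_{x^N}$, so it is nonnegative and has mass $\|\tau_0\|$.

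Since $\Phi$ is sectional, Lemma~\ref{auto} with $c_1=0$ shows that $\Phi$ is a constant $\tau\in\cM_+$. It is centered because $T\mu$ and the $\mu_j$ are.
\end{proof}

\section{A characterization of Blaschke addition}\label{Bla}

The planar case requires two lemmas, the first for the even part of $T\mu$ and the second for the rest.

\begin{lem}\label{pl1}
Let $n=2$ and let $T:\cC^m\to\cC$ be uniformly continuous and $SL(2,\Z)$ covariant. Then there are $\alpha_j\ge0$ such that $(T\mu)^e=\sum_j\alpha_j\mu_j^e$ for all $\mu\in\cC^m$.
\end{lem}

\begin{proof}
By Lemma~\ref{rec}, (\ref{G}) holds with $G$ continuous. Covariance gives $G(\gamma^tx,s)=G(x,s)$ for $\gamma\in SL(2,\Z)$. It is classical that the $SL(2,\Z)$ orbit of a vector with irrational slope is dense in $\R^2$; see, for example, \cite{LN}. Hence $G(x,s)=G(s)$ is independent of $x$, and $G(ts)=tG(s)$ for $t>0$. Integrating (\ref{G}) over the unit circle, we obtain
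\begin{equation}\label{mass}
\|T\mu\|=\frac12\int_{S^1}G\left(h_{\mu_1}(u),\dots,h_{\mu_m}(u)\right)du.
\end{equation}
In particular, $\|T(\lambda\mu)\|=\lambda\|T\mu\|$ for $\lambda>0$.

Choose $\delta>0$ so that tuples at distance less than $\delta$ have images at distance less than $1$, and divide $[0,\pi/4]$ into $N$ intervals of length less than $\delta$. By (\ref{rot}) and (\ref{basic}), $\|T(\lambda R_t\mu)\|$ changes by at most $1$ as $t$ crosses one of these intervals, whatever the value of $\lambda$. Therefore $\lambda\big|\|T\mu\|-\|T(R_{\pi/4}\mu)\|\big|\le N$ for all $\lambda>0$, and so
\begin{equation}\label{same}
\|T\mu\|=\|T(R_{\pi/4}\mu)\|.
\end{equation}

Let $s\in(0,\infty)^m$ and $w\in\R^m$ satisfy $|w_j|<s_j/3$. Parametrize $S^1$ by the angle $\theta$, and let $\mu_j$ have density $(s_j+3w_j\cos2\theta)/2$. Then $h_{\mu_j}=s_j+w_j\cos2\theta$, while $R_{\pi/4}\mu_j=s_j\sigma$. From (\ref{mass}) and (\ref{same}) we get
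$$\frac1{2\pi}\int_0^{2\pi}G(s+w\cos2\theta)\,d\theta=G(s).$$

This implies that $G$ is affine on each closed segment in $(0,\infty)^m$. Indeed, subtract the affine function that agrees with $G$ at the endpoints. If the difference had a positive maximum or a negative minimum, the mean value property would fail at the first point of the segment where that extremum is attained. Being affine, homogeneous, and positive, $G$ has the form $\sum_j\alpha_js_j$ with $\alpha_j\ge0$. Thus $h_{T\mu}=\sum_j\alpha_jh_{\mu_j}$, as required.
\end{proof}

\begin{lem}\label{pl2}
If $T$ in Lemma~\ref{pl1} is also homogeneous, then it is a Blaschke combination.
\end{lem}

\begin{proof}
Call $\mu\in\cC^m$ {\em simple} if each $\mu_j$ is a finite sum $\sum_i[x_{ji}]$ and all the vectors $x_{ji}$ span distinct lines. Approximation by polygons shows that simple tuples are dense. For simple $\mu$, Lemma~\ref{pl1} gives
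\begin{equation}\label{simple}
T\mu=\sum_{j,i}\Big(p(\mu,x_{ji})[x_{ji}]+(\alpha_j-p(\mu,x_{ji}))[-x_{ji}]\Big),
\end{equation}
where $0\le p(\mu,x_{ji})\le\alpha_j$. By continuity, it suffices to show that $p(\mu,x_{ji})$ depends only on $j$.

We first show that the coefficients are unchanged by small independent rotations of the $\mu_j$. Choose $\ee>0$ so that the points $\pm x_{ji}/|x_{ji}|$ are more than $3\ee$ apart, and let $\delta\in(0,\ee)$ correspond to $\ee$ in the definition of uniform continuity. Let $\nu_j=r_{\theta_j}\mu_j$, where $|\theta_j|<\delta$. Then $\nu$ is simple, and (\ref{rot}) and homogeneity give $d_{LP}(\lambda T\mu,\lambda T\nu)<\ee$ for all $\lambda>0$. Letting $\lambda\to\infty$, we obtain $T\mu(U)\le T\nu(U^\ee)$ and $T\nu(U)\le T\mu(U^\ee)$ for all Borel sets $U$. Taking $U$ to be a single point, we conclude that
\begin{equation}\label{rigid}
p(\nu,r_{\theta_j}x_{ji})=p(\mu,x_{ji}).
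\end{equation}
Note that $\delta$ depends only on the angles between the vectors $x_{ji}$.

Using equal angles in (\ref{rigid}) and iterating, we see that $T$ commutes with rotations on simple tuples, and hence on $\cC^m$. So the group of matrices commuting with $T$ contains $SL(2,\Z)$, the rotations, and the dilatations. If $\gamma\in SL(2,\Z)$ is a nontrivial shear, the operator norms of the matrices $\gamma r_\theta\gamma^{-1}$ fill an interval $[1,t_0]$ with $t_0>1$. By the singular value decomposition, the group contains $\mathrm{diag}(t,1/t)$ for $1\le t\le t_0$. It therefore contains $D_t=\mathrm{diag}(t,1)$ for all $t>0$.

Fix $j$. After a rotation and a dilatation, we need only consider $p(\mu,e_2)$, for simple $\mu$ such that $[e_2]$ is a term of $\mu_j$. Let $s_k=h_{\mu_k}(e_1)$, $k=1,\dots,m$. Every other term $[x]$ of $\mu$ has $x\cdot e_1\ne0$. As $t\to\infty$, the differences between the directions and between the lengths of $D_tx$ and $t(x\cdot e_1)e_1$ both tend to zero. By (\ref{line}) and (\ref{basic}),
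$$d_{LP}\big(D_t\mu_k,\ ts_k([e_1]+[-e_1])+\delta_{jk}[e_2]\big)\to0,$$
where $\delta_{jk}$ is the Kronecker delta. If $\mu'$ is another such tuple with the same $s$, it follows that $d_{LP}(D_tT\mu,D_tT\mu')\to0$. For large $t$, the restrictions of these two measures to a fixed small neighborhood of $e_2$ are $p(\mu,e_2)[e_2]$ and $p(\mu',e_2)[e_2]$, by (\ref{simple}). Hence $p(\mu,e_2)=q(s)$ is a function of $s$ alone. Covariance under $D_t$ gives $q(ts)=q(s)$.

Finally, fix one such $\mu$. Multiplying the measures $\mu_k$, $k\ne j$, by positive constants gives the $s_k$, $k\ne j$, arbitrary positive values, without affecting $\delta$. Rotating a single $\mu_k$, $k\ne j$, by $\theta\in(-\delta,\delta)$ leaves $q$ unchanged, by (\ref{rigid}), and multiplies $s_k$ by
$$h_{\mu_k}(r_{-\theta}e_1)/h_{\mu_k}(e_1).$$
This factor is not affected by the rescaling. It is a nonconstant continuous function of $\theta$, because $h_{\mu_k}$ is linear near $e_1$, so its values generate the multiplicative group $(0,\infty)$. Thus $q$ is constant on the set of $s$ with the given value of $s_j$. Since $q(ts)=q(s)$, it is constant.
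\end{proof}

\begin{thm}\label{main}
Let $n\ge2$ and let $T:\cC^m\to\cC$. The following are equivalent.

{\rm(i)} $T$ is a Blaschke combination.

{\rm(ii)} $T$ is uniformly continuous and $GL(n)$ covariant.

{\rm(iii)} $T$ is uniformly continuous, homogeneous, and $SL(n,\Z)$ covariant.

\noindent If $n\ge3$, they are also equivalent to each of the following.

{\rm(iv)} $T$ is uniformly continuous and $SL(n,\Z)$ covariant.

{\rm(v)} $T$ is uniformly continuous on bounded sets, homogeneous, and $SL(n,\Z)$ covariant.
\end{thm}

\begin{proof}
By Proposition~\ref{easy}, (i) implies (ii). Clearly (ii) implies (iii), which implies both (iv) and (v). When $n=2$, (iii) implies (i) by Lemma~\ref{pl2}.

Let $n\ge3$ and assume (iv) or (v). By Lemma~\ref{rec} and Theorem~\ref{thmsec}, $T$ has the form (\ref{affine}), and covariance gives $\gamma\tau=\tau$ for all $\gamma\in SL(n,\Z)$. Hence $h_\tau(e_l+ke_i)=h_\tau(e_l)$ for $i\ne l$ and all integers $k$. Dividing by $k$ and letting $k\to\infty$, we find that $h_\tau(e_i)=0$ for each $i$. Therefore $\tau=0$, and the coefficients are not all zero since $T\mu\in\cC$.
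\end{proof}

Theorem~A is obtained by taking $m=2$, with $a,b,c,d$ the $(n-1)$st roots of the coefficients in (\ref{comb}).

\begin{cor}\label{corB}
For $n\ge2$, Blaschke addition is the only operation $*:(\cK^n_c)^2\to\cK^n_c$ that is uniformly continuous in $\delta_{LP}$, is $GL(n)$ covariant, and has the limit identity property. For $n\ge3$, the first two conditions can be replaced by {\rm(iv)} or {\rm(v)} of Theorem~\ref{main}.
\end{cor}

\begin{proof}
For a Blaschke combination, the limit identity property says that $a_j\nu+b_j\check\nu=\nu$ for $j=1,2$ and all $\nu\in\cC$. If $\nu$ is the surface area measure of a simplex, then $\nu$ and $\check\nu$ have disjoint supports, so $a_j=1$ and $b_j=0$.
\end{proof}

The next corollary contains \cite[Theorem~A]{GPS}.

\begin{cor}\label{corS}
For $n\ge2$, an operation between $o$-symmetric convex bodies in $\R^n$ is $SL(n,\Z)$ covariant and uniformly continuous in $\delta_{LP}$ exactly when it has the form $K*L=aK\bs bL$, where $a,b\ge0$ are not both zero.
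\end{cor}

\begin{proof}
Let $T$ be the corresponding map between even measures. Setting $T(\mu,\nu)=T(\mu^e,\nu^e)$ extends it to $\cC^2$ and preserves both properties. The values of the extension are even, so the required form follows from Theorem~\ref{main} if $n\ge3$ and from Lemma~\ref{pl1} if $n=2$. The converse follows from Proposition~\ref{easy}.
\end{proof}

Ordinary continuity is not enough in these results, as the example of Minkowski addition shows \cite[Example~6.4]{GPS}. We close with four further examples. Each has the limit identity property and differs from Blaschke addition, so none is a Blaschke combination. In all of them, $\mu,\nu\in\cC$ and $\rho=\mu+\nu$. We use the functional
$$W(\mu)=\int\cdots\int|\det(u_1,\dots,u_n)|\,d\mu(u_1)\cdots d\mu(u_n).$$
It is increasing and weakly continuous on $\cM_+$, is positive on $\cC$, and satisfies $W(A\mu)=|\det A|W(\mu)$. By weak compactness, an operation is uniformly continuous on bounded sets if it extends continuously to all pairs of centered measures in $\cM_+$.

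\begin{ex}
For $n\ge2$, the operation $T(\mu,\nu)=(1+W(\mu)W(\nu))\rho$ is $SL(n)$ covariant and uniformly continuous on bounded sets. Thus the two weakenings in Theorem~A cannot be made simultaneously.
\end{ex}

\begin{ex}
Let $n=2$ and define
\begin{equation}\label{mix}
T(\mu,\nu)=(1-\lambda)\rho+\lambda\check\rho,
\end{equation}
where $\lambda=W(\mu)W(\nu)/W(\rho)^2\in(0,1]$. This operation is $GL(2)$ covariant, and it differs from $\rho$ whenever $\rho$ is not even. A centered $\rho\in\cM_+$ with $W(\rho)=0$ is concentrated on a line and is therefore even. So $T$ extends continuously to all pairs of centered measures in $\cM_+$ if we put $T(\mu,\nu)=\rho$ when $W(\rho)=0$. Hence (v) of Theorem~\ref{main} does not imply (i) in the plane, even with $GL(2)$ covariance. Since $T$ is sectional and homogeneous, Theorem~\ref{thmsec} also fails when $n=2$.
\end{ex}

\begin{ex}
Let $n=2$ and define $T$ by (\ref{mix}), now with
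$$\lambda=\min\big\{W(\mu),\,W(\nu),\,\max\{0,1-W(\rho)\}\big\}.$$
Then $T$ is $SL(2)$ covariant and uniformly continuous on bounded sets. It differs from $\rho$ when $\mu=\nu$ is the surface area measure of a small triangle.

If $\lambda>0$, then $W(\rho)<1$, so there is a $v\in S^1$ with $\int|\det(u,v)|\,d\rho(u)\le1/\|\rho\|$. Let $P=P_{\R v}$. Since $|\det(u,v)|=|u-Pu|$ and $P\rho=P\check\rho$, (\ref{AB}) gives $\|\rho-\check\rho\|_*\le2/\|\rho\|$. Thus in all cases $\|T(\mu,\nu)-\rho\|_*\le2/\|\rho\|$. By Proposition~\ref{comp}, $d_{LP}(T(\mu,\nu),\rho)\to0$ uniformly as $\|\rho\|\to\infty$. As Blaschke addition is uniformly continuous, it follows that $T$ is uniformly continuous on all of $\cC^2$. Hence (iv) of Theorem~\ref{main} does not imply (i) in the plane, even with $SL(2)$ covariance.
\end{ex}

\begin{ex}
For $n\ge2$, let $T(\mu,\nu)=R_t\rho$, where $t=\min\{\|\mu\|,\|\nu\|\}/\|\rho\|$. This operation is homogeneous and $O(n)$ covariant, and it differs from $\rho$ when $\mu=\nu$ is the surface area measure of a cube. For each $\ee>0$, (\ref{basic}) and (\ref{rot}) show that it is uniformly continuous where $\|\rho\|\ge\ee$, and elsewhere its values have mass less than $\ee$. So it is uniformly continuous. Thus $SL(n,\Z)$ cannot be replaced in Theorem~\ref{main} by the group of linear similarities.
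\end{ex}

\begin{thebibliography}{99}

\bibitem{BS} F.~Besau and F.~E.~Schuster, Binary operations in spherical convex geometry, {\em Indiana Univ. Math. J.} {\bf 65} (2016), 1263--1288.

\bibitem{CH} E.~Chasioti and S.~Hoehner, Blaschke operations on log-concave functions and affine isoperimetric inequalities, arXiv:2605.17688.

\bibitem{Dac} B.~Dacorogna, {\em Direct Methods in the Calculus of Variations}, second edition, Springer, New York, 2008.

\bibitem{FJ} W.~Fenchel and B.~Jessen, Mengenfunktionen und konvexe K\"orper, {\em Danske Vid. Selsk. Mat.-Fys. Medd.} {\bf 16} (1938), no.~3.

\bibitem{Gar} R.~J.~Gardner, {\em Geometric Tomography}, second edition, Cambridge University Press, New York, 2006.

\bibitem{GHW} R.~J.~Gardner, D.~Hug, and W.~Weil, Operations between sets in geometry, {\em J. Eur. Math. Soc.} {\bf 15} (2013), 2297--2352.

\bibitem{GPS} R.~J.~Gardner, L.~Parapatits, and F.~E.~Schuster, A characterization of Blaschke addition, {\em Adv. Math.} {\bf 254} (2014), 396--418; arXiv:1309.1431.

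\bibitem{GKW} P.~Goodey, M.~Kiderlen, and W.~Weil, Section and projection means of convex bodies, {\em Monatsh. Math.} {\bf 126} (1998), 37--54.

\bibitem{HP} C.~Haberl and L.~Parapatits, Valuations and surface area measures, {\em J. Reine Angew. Math.} {\bf 687} (2014), 225--245.

\bibitem{LN} M.~Laurent and A.~Nogueira, Approximation to points in the plane by $SL(2,\Z)$-orbits, {\em J. Lond. Math. Soc.} (2) {\bf 85} (2012), 409--429.

\bibitem{McC} K.~J.~McConway, Marginalization and linear opinion pools, {\em J. Amer. Statist. Assoc.} {\bf 76} (1981), 410--414.

\bibitem{MR} V.~Milman and L.~Rotem, Characterizing addition of convex sets by polynomiality of volume and by the homothety operation, {\em Commun. Contemp. Math.} {\bf 17} (2015), 1450022.

\bibitem{Mor} D.~W.~Morris, {\em Introduction to Arithmetic Groups}, Deductive Press, 2015.

\bibitem{Sch} R.~Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

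\end{thebibliography}

\end{document}
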